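# $\Sigma_2^p$-Completeness and a PTAS for Covering by Congruences

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a finite set of moduli, one picks a residue class for each so as to cover as dense a set of integers as possible. Erdős and Graham asked for the best achievable density. We settle the approximability of this quantity and the complexity of deciding whether it equals 1. The decision problem is $\Sigma_2^p$-complete, even for distinct squarefree moduli that are written in unary and have at most three prime factors. Nevertheless, the best density admits an efficient PTAS. Unless P = NP it has no FPTAS, and it has no PTAS once moduli may repeat. The scheme rests on a variational formula for the optimum. This formula also gives the threshold, roughly doubly exponential, for the number of large moduli needed to beat random residues.

## 1 Introduction

An instance of *covering by congruences* is a finite set $A$ of integers greater than 1, called moduli. For each $n\in A$ one chooses a class $a_n \bmod n$, aiming to make the union of the classes as dense as possible. We write $u(A)$ for the least density that can be left uncovered. When $u(A)=0$, the classes can be chosen to form a covering system, and we call $A$ *coverable*. The standard example is $\{2,3,4,6,12\}$.

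Erdős [5] introduced covering systems in 1950. Erdős and Graham [6] asked for the extreme values of the covered density for a given $A$; this is Problem 278 in Bloom's list of Erdős problems. The minimum is attained when all residues are equal, by a theorem of Rogers (see [10]). The maximum, $1-u(A)$, is much less understood, although it is studied both theoretically and by computer search [20, 21].

Random residues leave density $\prod_{n\in A}(1-1/n)$ uncovered on average. Filaseta, Ford, Konyagin, Pomerance and Yu [7] proved that $u(A)$ is asymptotic to this product if $A\subset(N,Ne^{c\lambda(N)}]$, where $c<1/2$ is fixed and
$$\lambda(N)=\frac{\log N\,\log\log\log N}{\log\log N}.$$
Hough [11] proved that $u(A)>0$ whenever $\min A$ is large enough. On the other hand, Balister, Bollobás, Morris, Sahasrabudhe and Tiba [1] found sets with arbitrarily large minimum, bounded reciprocal sum and arbitrarily small $u(A)$. So large moduli need not behave randomly.

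On the computational side, checking whether *given* classes cover $\mathbb Z$ is coNP-complete [18]. Cambie [3] argued against an efficient formula for $u(A)$ by relating special cases to knapsack-type partition problems. Kleinberg and Mishra [13] proved that dense pinwheel scheduling is NP-complete, and Kobayashi, Lin and Swernofsky [14] extended this to unary input. In our language, their theorems say that coverability is NP-complete for *lists* of moduli with reciprocal sum 1. Such a list can be coverable only if it repeats a modulus, by the Mirsky–Newman theorem. To our knowledge, the complexity of coverability had not been determined for sets or for general lists.

The only approximation guarantee for $1-u(A)$ that we know of is the factor $1-1/e$ given by random residues.

### 1.1 Our results and techniques

We treat the question of Erdős and Graham as a computational one. First, $u(A)$ is given, up to a small error, by a variational formula that involves only very small primes (Proposition 3.4). This yields an efficient PTAS, in which the value is computed deterministically and the residues are drawn at random (Theorem 3.5).

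Second, coverability is $\Sigma_2^p$-complete (Theorem 4.6), so no exact formula can be evaluated efficiently unless P = NP. Under the same assumption, the PTAS cannot be made fully polynomial or extended to lists (Theorems 4.7 and 4.8).

Third, the least number $r$ of distinct moduli, all at least $N$, that can beat random residues by a small fixed amount satisfies $\log\log\log r\sim\lambda(N)$ (Corollary 5.2). This goes far beyond the range of [7], although our error term is additive and theirs is relative.

**Technical overview of the PTAS.** We adapt the three-way split behind the pinwheel PTAS of [13]. There, big tasks are placed by enumeration, small tasks enter only through their density, and the work lies in handling the medium tasks. We classify a modulus by its largest prime factor. Big moduli are enumerated. Every other modulus becomes a divisible mass, to be spread over residue classes defined by the small primes. Spreading the mass optimally is a convex program.

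Unlike in [13], no cutoff depending only on $\epsilon$ will do, as the examples in Section 5 show. We start with a huge cutoff and halve it repeatedly. At each step the medium moduli are those that stop being big. An argument from [7] shows that they gain little from one another. The new point is that the small moduli gain little from the medium ones, however strongly the small moduli are correlated among themselves. This lets the cutoff fall to about $\log\log|A|$, where enumeration is affordable.

**Technical overview of hardness.** The reduction in [13] pads an instance until no room is left. It keeps the padding polynomial by using a few copies of each term of a divisibility chain. In the same way, $p_j-1$ copies of $p_1\cdots p_j$ for each $j\le J$ can fill everything except one residue class.

These fillers repeat and are exponentially large. Since our classes may overlap, we can replace the factor $p_1\cdots p_{j-1}$ by a different small divisor in each copy. We use such fillers to leave a hole shaped like a Boolean cube. Choosing residues inside the hole amounts to choosing the signs of a CNF formula, a problem classified by Szeider [19].

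For lists we use a robust form of the other principle behind [13]: at density close to 1, an almost complete cover must be almost disjoint.

## 2 Preliminaries

Logarithms are natural, $p$ denotes a prime, and implied constants are absolute. We use the prime estimates of Chebyshev and Mertens freely. An integer is *$y$-smooth* if it has no prime factor above $y$, and $\Omega(n)$ counts prime factors with multiplicity. A *set* of moduli has no repetitions, whereas a *list* may have them.

Densities are probabilities for a uniform $x$ modulo $L=\operatorname{lcm}(A)$. By the Chinese Remainder Theorem, the residues of $x$ modulo the maximal prime powers dividing $L$ are independent. We call them the *coordinates* of $x$.

Put $D(A)=\sum_{n\in A}1/n$. The union bound and a random choice of residues give
$$1-D(A)\le u(A)\le\prod_{n\in A}(1-1/n)\le e^{-D(A)}.\tag{1}$$
For $A'\subseteq A$ we also have
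$$u(A)\le u(A')\le u(A)+D(A\setminus A').\tag{2}$$

Two standard applications of Rankin's trick identify moduli that can be discarded.

**Lemma 2.1.**

1. For $X\ge3$, the integers $n\le X$ with $\Omega(n)>k$ have reciprocal sum $O\big((2/3)^k(\log X)^{3/2}\big)$.
2. For $y\ge2$ and $1\le v\le y^{1/3}$, the $y$-smooth integers $n\ge y^v$ have reciprocal sum at most $v^{-v}e^{O(v)}\log y$.

*Proof.* The first sum is at most $(2/3)^k\prod_{p\le X}(1-\frac{3}{2p})^{-1}$, and Mertens' estimate applies.

For the second, let $\sigma=\log v/\log y\le1/3$. The sum is at most
$$y^{-v\sigma}\prod_{p\le y}(1-p^{\sigma-1})^{-1}=v^{-v}\exp\Big(\sum_{p\le y}p^{\sigma-1}+O(1)\Big).$$
By convexity, $p^\sigma=v^{\log p/\log y}\le1+v\log p/\log y$. Hence $\sum_{p\le y}p^{\sigma-1}\le\log\log y+O(v)$. ∎

## 3 PTAS for Covering by Congruences

In this section $A$ is a set of $r$ moduli, $I$ is its encoding length in binary, and $\ell=\log\log(r+16)\ge1$. Proofs of the lemmas appear in Appendix A.

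Fix a cutoff $y\ge2$. Write $n=s_y(n)\,t_y(n)$, where $s_y(n)$ is the largest $y$-smooth divisor of $n$. Call $n$ *big* if $t_y(n)=1$. A *$y$-plan* consists of a residue $a_n\bmod n$ for each big $n\in A$, and a probability distribution $\pi_n$ on the residues modulo $s_y(n)$ for each other $n\in A$.

Let $V$ be the event that $x$ lies in no big class. The *value* of the plan is
$$\mathbb E\big[\mathbf 1_V\,e^{-F(x)}\big],\qquad F(x)=\sum_{n\text{ not big}}\frac{\pi_n(x\bmod s_y(n))}{t_y(n)}.\tag{3}$$
Let $R_y(A)$ be the minimum value of a $y$-plan. Adding moduli cannot increase $R_y$, and $R_y(A)=u(A)$ when $y\ge\max A$.

To *round* a plan, keep its big residues. For each other $n$, independently draw $c$ from $\pi_n$, and choose $a_n$ uniformly among the $t_y(n)$ residues modulo $n$ that reduce to $c$.

> **Algorithm 1: Approximation scheme.** Input: a set $A$ and $\epsilon\in(0,1/5]$.
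>
> 1. Set $y\gets\lceil(\ell/\epsilon)^3\rceil$, $X\gets(r+16)y$ and $k\gets\lceil8(\ell+\log y)\rceil$.
> 2. Delete each $n$ with $n>X$ or $\Omega(n)>k$, and each big $n>y^{\log y}$. Call the remaining set $A'$.
> 3. For every choice of residues for the big members of $A'$, minimize (3) over the distributions, to within $\epsilon$.
> 4. Return the value of the best plan found and a rounding of that plan. Deleted moduli receive residue 0.

**Lemma 3.1.** Algorithm 1 runs in time $\exp\exp\big(O(\log^2(1/\epsilon))\big)\cdot I^{O(1)}$.

Once the big residues are fixed, (3) is convex. The enumeration is doubly exponential in $\log^2y$, which is affordable because $\log y$ grows only like $\log\log\log r$.

**Lemma 3.2.** The expected uncovered density of a rounded plan is at most the value of the plan. In particular, $u(A)\le R_y(A)$.

The reverse inequality is the substance of the analysis. It is obtained one scale at a time.

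**Lemma 3.3.** If every member of the set $A$ has at most $k\ge1$ distinct prime factors, then for all $y\ge2$,
$$R_y(A)\le R_{2y}(A)+O\big(\sqrt{k/y}\,\log y\big).$$

The idea is that, because the moduli are distinct, each prime in $(y,2y]$ affects only a small mass of medium classes. A small modulus involves at most $k$ of these primes. It therefore cannot be aimed at the set that the medium classes miss.

**Proposition 3.4.** For every set $A$ and every $y\ge2$,
$$0\le R_y(A)-u(A)=O\left(\log y\,\sqrt{\frac{\ell+\log y}{y}}\right).$$
If every modulus has at most $k$ distinct prime factors, the difference is also $O(\sqrt{k/y}\,\log y)$.

*Proof.* For the second claim, apply Lemma 3.3 at $y,2y,4y,\dots$ until the cutoff exceeds $\max A$. The errors sum to
$$O\Big(\sum_{j\ge0}2^{-j/2}\sqrt{k/y}\,(\log y+j)\Big)=O\big(\sqrt{k/y}\,\log y\big).$$

For the first claim, define $X$ and $k$ from $y$ as in Line 1, and let $A''=\{n\in A:n\le X,\ \Omega(n)\le k\}$. The moduli above $X$ have reciprocal sum at most $r/X\le1/y$. Since $\log\log X\le\ell+\log y$, Lemma 2.1(1) gives $D(A\setminus A'')=O(1/y)$. By the second claim and (2),
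$$R_y(A)\le R_y(A'')\le u(A'')+O\big(\sqrt{k/y}\,\log y\big)\le u(A)+O\big(\sqrt{k/y}\,\log y\big).$$
The lower bound is Lemma 3.2. ∎

**Theorem 3.5.** Given a set $A$ and $\epsilon\in(0,1/5]$, in time $\exp\exp(O(\log^2(1/\epsilon)))\cdot I^{O(1)}$ one can

1. compute $1-u(A)$ deterministically to within a factor $1\pm\epsilon$, and
2. sample residues whose expected covered density is at least $(1-\epsilon)(1-u(A))$.

*Proof.* In Algorithm 1 we have $y\ge125$, so Lemma 2.1(2) applies with $v=\log y$. Together with the preceding proof, this gives $D(A\setminus A')=O(1/y)=O(\epsilon)$. Also $\sqrt{k/y}\,\log y=O(\ell y^{-1/3})=O(\epsilon)$.

By Proposition 3.4 and (2), the value returned is within $O(\epsilon)$ of $u(A)$. By Lemma 3.2, the residues returned leave at most $u(A)+O(\epsilon)$ uncovered in expectation.

It remains to make the error relative. If $D(A)\le\epsilon$, return $D(A)$ and uniformly random residues, which suffices by (1). Otherwise (1) gives $1-u(A)\ge\epsilon/2$, and we run Algorithm 1 with parameter $c\epsilon^2$ for a small absolute constant $c$. Lemma 3.1 bounds the running time. ∎

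## 4 Hardness of Covering by Congruences

A *pattern* is a list of nonempty sets of Boolean variables. A *signing* turns each set into a clause by choosing a sign for each of its variables, separately for each set. Equivalently, it forbids one assignment to each set. A pattern is *refutable* if some signing is unsatisfiable.

Szeider calls a CNF formula *var-satisfiable* if it stays satisfiable however the signs of its literal occurrences are changed. He proves that recognizing such formulas is $\Pi_2^p$-complete. In our terms, his theorem reads as follows.

**Proposition 4.1** (Szeider [19]). Deciding whether a pattern is refutable is $\Sigma_2^p$-complete.

**Lemma 4.2.** Proposition 4.1 remains true for patterns whose sets are pairwise distinct and have size at most three.

This follows by the usual splitting of clauses, which we check against arbitrary signings in Appendix B.

We encode clauses as residue classes in the manner of Stockmeyer and Meyer [18]. What remains is to confine the integers to a Boolean cube using fillers that are small and distinct. Our first family of fillers is a *frame* in the sense of [2].

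Let $p_1<p_2<\cdots$ be the primes. Let $T_j$ be the set of products of at most two distinct primes among $p_1,\dots,p_j$, including the empty product. Thus $|T_j|=1+j(j+1)/2$.

> **Algorithm 2: Reduction to coverability.** Input: a pattern as in Lemma 4.2, on variables $1,\dots,b$.
>
> 1. Let $J$ be the least positive integer with $J(J+1)/2\ge p_{J+b}$. Put $q_v=p_{J+v}$ for $v=1,\dots,b$.
> 2. *Frame moduli.* For each $j\le J$, output $p_jd$ for $p_j-1$ different values $d\in T_{j-1}$.
> 3. *Variable moduli.* For each $v\le b$, output $q_vd$ for $q_v-2$ different values $d\in T_J\setminus\{1\}$.
> 4. *Clause moduli.* For each set $S$ of the pattern, output $\prod_{v\in S}q_v$.

**Lemma 4.3.** Algorithm 2 is well defined and runs in polynomial time. Its outputs are distinct, squarefree and polynomially bounded, and each has at most three prime factors.

*Proof.* Line 2 needs $1+j(j-1)/2\ge p_j-1$. For $j\le5$ the two sides are $1,2,4,7,11$ and $1,2,4,6,10$. For $j\ge6$ we have $p_j<j(\log j+\log\log j)$ by [17], and this is at most $j(j-1)/2$. Line 3 is possible by the choice of $J$. Chebyshev's estimate gives $J=O(b)$, and every output is at most $p_{J+b}^3$.

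Frame moduli use only $p_1,\dots,p_J$, clause moduli use only the $q_v$, and variable moduli use both kinds of prime. A frame or variable modulus determines its largest prime and hence $d$. Clause moduli differ because the sets of the pattern differ. ∎

**Lemma 4.4.** If the output is coverable, then the pattern is refutable.

*Proof.* Fix a covering. The $p_j-1$ frame classes with largest prime $p_j$ all miss some residue $\xi_j$ modulo $p_j$. The $q_v-2$ variable classes of $v$ all miss some two residues $\zeta_v(0),\zeta_v(1)$ modulo $q_v$.

For $\alpha\in\{0,1\}^b$, choose an integer $x_\alpha$ with $x_\alpha\equiv\xi_j\pmod{p_j}$ and $x_\alpha\equiv\zeta_v(\alpha_v)\pmod{q_v}$ for all $j$ and $v$. It lies in no frame or variable class, so it lies in a clause class.

All $\alpha$ for which $x_\alpha$ lies in the class of $S$ agree on $S$. Sign $S$ so as to forbid their common restriction, or arbitrarily if there is no such $\alpha$. Every assignment is then forbidden. ∎

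**Lemma 4.5.** If the pattern is refutable, then the output is coverable.

*Proof.* Give the frame moduli $p_jd$ the classes $x\equiv0\pmod d$, $x\equiv i\pmod{p_j}$, using each $i\in\{1,\dots,p_j-1\}$ once. Suppose $p_j$ is the first of $p_1,\dots,p_J$ that does not divide $x$. Then every $d\in T_{j-1}$ divides $x$, so $x$ is covered. Only multiples of $p_1\cdots p_J$ remain.

Give the variable moduli $q_vd$ the classes $x\equiv0\pmod d$, $x\equiv i\pmod{q_v}$, using each $i\in\{2,\dots,q_v-1\}$ once. An integer still uncovered is 0 or 1 modulo each $q_v$, so it defines an assignment.

Finally, fix an unsatisfiable signing, and give each clause modulus the class of the assignment that its clause forbids. These classes cover all remaining integers. ∎

Coverability is in $\Sigma_2^p$, since it asserts that there exist residues covering every $x$ with $0\le x<\prod_{n\in A}n$. With Lemmas 4.2–4.5, this proves our main hardness result.

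**Theorem 4.6.** Coverability is $\Sigma_2^p$-complete, for sets and for lists. Hardness holds for sets of squarefree moduli that are written in unary and have at most three prime factors each.

The number three is optimal. In a set of squarefree moduli with at most two prime factors, at most $j<p_j$ members have largest prime $p_j$. Choosing the residues $\xi_j$ as in Lemma 4.4 then produces an uncovered integer.

The next two theorems mark the limits of Theorem 3.5. Both are proved in Appendix B.

**Theorem 4.7.** Unless P = NP, there is no FPTAS for $1-u(A)$ on sets.

Moduli that consist of a common factor times distinct primes give a load-balancing problem, a connection that goes back to Cambie [3]. We choose the primes to encode 3-Partition.

**Theorem 4.8.** There is a constant $\tau>0$ such that, for lists written in unary, it is NP-hard to distinguish $u(A)=0$ from $u(A)>\tau$.

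We attach a prime to each triple of a matching instance, following the marker primes of [14]. We keep the density just above 1 and decode a large matching from any near-cover.

## 5 Consequences for Related Problems

We first return to the problem of sieving by large moduli [1, 7].

**Corollary 5.1.** Fix $c\in(0,1)$, and let $A$ be a set of moduli, all at least $N$. Suppose that $|A|\le\exp\exp(e^{c\lambda(N)})$, or that every modulus has at most $e^{c\lambda(N)}$ distinct prime factors. Then, uniformly as $N\to\infty$,
$$u(A)=\prod_{n\in A}(1-1/n)+o(1).$$

*Proof.* Fix $c'\in(c,1)$. Put $y=e^{c'\lambda(N)}$ and $v=\log N/\log y$. Then $v\log v=(1/c'+o(1))\log\log N$ and $v=o(\log\log N)$. By Lemma 2.1(2), the $y$-smooth members of $A$ have reciprocal sum at most $(\log N)^{1-1/c'+o(1)}=o(1)$.

Let $A'$ consist of the other members. It has no big moduli, and $\mathbb EF=D(A')$ for every plan. Jensen's inequality gives $R_y(A')\ge e^{-D(A')}\ge e^{-D(A)}$. Under either hypothesis, Proposition 3.4 gives $u(A')\ge R_y(A')-o(1)$. Now apply (2) and (1). ∎

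The range is sharp. To see this we use a two-round version of the construction in [1].

**Corollary 5.2.** Fix $0<\epsilon\le1/10$. Let $r(N)$ be the least size of a set $A$ of moduli, all at least $N$, with $u(A)\le\prod_{n\in A}(1-1/n)-\epsilon$. Then
$$\log\log\log r(N)=(1+o(1))\,\lambda(N).$$

*Proof.* Corollary 5.1 gives the lower bound. For the upper bound, fix $c>1$ and put $y=e^{c\lambda(N)}$.

Let $\Psi(z,y)$ count the $y$-smooth integers up to $z$. Canfield, Erdős and Pomerance [4] proved that $\Psi(z,y)=z\,v^{-(1+o(1))v}$ as $v=\log z/\log y\to\infty$, uniformly for $y\ge(\log z)^2$. By partial summation, the $y$-smooth integers in $(N,Ny]$ have reciprocal sum at least
$$\int_N^{Ny}\frac{\Psi(z,y)}{z^2}\,dz-1=(\log N)^{1-1/c+o(1)}-1,$$
which tends to infinity. Choose a set $B$ of them with $1\le D(B)\le1+1/N$, and put $M=\operatorname{lcm}(B)\le(Ny)^y$. By (1), there are residues for $B$ that leave density $\delta\le1/e$ uncovered.

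Let $T$ be least with $\sum_{t=2}^T1/t\ge M$, and put $A=B\cup\{Mt:2\le t\le T\}$. Then $D(A)=2+o(1)$, so $\prod_{n\in A}(1-1/n)=e^{-2}+o(1)$.

If $\delta=0$, then $u(A)=0$. Otherwise give each modulus $Mt$ an independent random class among the $\delta Mt$ classes that $B$ misses. The expected uncovered density is at most $\delta e^{-1/\delta}\le e^{-1-e}$. Since $e^{-2}-e^{-1-e}>0.11$, the set $A$ qualifies for large $N$.

Finally $|A|=e^{O(M)}$, so $\log\log\log|A|\le(c+o(1))\lambda(N)$. ∎

Our last corollary concerns computer searches for covering systems.

**Corollary 5.3.** Unless NP = coNP, no polynomial-time algorithm maps each set $A$, given in unary, to a SAT instance or integer program that is feasible exactly when $A$ is coverable. The same holds with "infeasible" in place of "feasible".

*Proof.* By Theorem 4.6, such an algorithm would place $\Sigma_2^p$ inside NP or inside coNP. ∎

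## A Omitted Proofs from Section 3

**Proof of Lemma 3.1.** Only moduli up to $X$ need to be factored, so Line 2 takes time polynomial in $I$ and $y$. Put $B=y^{\log y}$. At most $B$ big moduli remain, each at most $B$, so Line 3 has at most $B^B$ iterations.

Every smooth part $s_y(n)$ with $n\in A'$ divides $\Lambda=\prod_{p\le y}p^k$. Since $\ell\le y$, we have $k=O(y)$ and $\Lambda=\exp(O(y^2))$.

Moduli that are not big and have the same smooth part $s$ may share a single distribution $\pi_s$. Indeed, replacing their distributions by the average weighted by $1/t_y(n)$ leaves $F$ unchanged. The objective becomes
$$\frac1\Lambda\sum_{x\bmod\Lambda}\mathbf 1_V(x)\exp\Big(-\sum_{s\mid\Lambda}w_s\,\pi_s(x\bmod s)\Big),$$
where $w_s$ is the sum of $1/t_y(n)$ over those moduli. We have $w_s\le1+\log X=e^{O(y)}$.

This is a convex function of at most $\Lambda^2$ variables on a product of simplices. It has Lipschitz constant $\exp(O(y^2))$ and can be evaluated efficiently to any precision. The ellipsoid method [9] minimizes it to within $\epsilon$ in time $\exp(O(y^2))$.

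The total time is therefore $\exp\exp(O(\log^2y))\cdot I^{O(1)}$. If $\ell\le1/\epsilon$, the first factor is $\exp\exp(O(\log^2(1/\epsilon)))$. Otherwise it is $\exp\exp(O(\log^2\ell))=O(r)$. ∎

**Proof of Lemma 3.2.** Fix $x\in V$. A modulus $n$ that is not big covers $x$ with probability $\pi_n(x\bmod s_y(n))/t_y(n)$, independently of the others. So $x$ stays uncovered with probability at most $e^{-F(x)}$. Now average over $x$. ∎

**Proof of Lemma 3.3.** Fix an optimal $2y$-plan, with residues $a_n$, distributions $\pi_n$ and function $F$ as in (3). Call the primes in $(y,2y]$ *middle* primes.

Factor each modulus as $n=smt$, where $s=s_y(n)$, $t=t_{2y}(n)$, and $m$ is composed of middle primes. Call $n$ *big* if $m=t=1$, *medium* if $m>1$ and $t=1$, and *small* if $t>1$. Let $V$ be the event that $x$ avoids all big classes, and $W$ the event that it avoids all medium classes. Then
$$R_{2y}(A)=\mathbb E[\mathbf 1_V\mathbf 1_We^{-F}].$$

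Let $h$ be the vector of coordinates of $x$ at the primes up to $y$. It determines whether $V$ occurs. Write $\mathbb P_h$ and $\mathbb E_h$ for probability and expectation given $h$. For medium $n$, put
$$q_n=\mathbb P_h(x\equiv a_n\bmod n)=\frac{\mathbf 1[x\equiv a_n\bmod s]}{m}.$$
Also put
$$G=\sum_{n\text{ medium}}q_n,\qquad f=\mathbb E_hF,\qquad M_p=\sum_{\substack{n\text{ medium}\\p\mid n}}q_n,\qquad\beta=\sum_{p\text{ middle}}M_p^2.$$
All of these are functions of $h$.

Define a $y$-plan as follows. Big moduli keep their residues. A medium modulus receives the point mass at $a_n\bmod s$. A small modulus receives the image of $\pi_n$ under reduction from modulus $sm$ to modulus $s$. By (3), this plan has value $\mathbb E[\mathbf 1_Ve^{-G-f}]$. We compare the two values in four steps. Steps 2 and 4 adapt estimates from [7].

*Step 1: a correlation inequality.* Let $W'$ be the event that $x$ avoids some subfamily of the medium classes. Let $C$ be an event that, given $h$, depends only on the coordinates at a set $P$ of middle primes. We claim that
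$$\mathbb P_h(W'\cap C)\le\mathbb P_h(C)\Big(\mathbb P_h(W')+\sum_{p\in P}M_p\Big).\tag{4}$$
Delete from the subfamily every modulus divisible by a prime of $P$, and let $W''\supseteq W'$ be the resulting event. Given $h$, it is independent of $C$. The union bound gives $\mathbb P_h(W'')\le\mathbb P_h(W')+\sum_{p\in P}M_p$, and (4) follows.

*Step 2: the medium moduli.* List the medium moduli as $n_1,n_2,\dots$. Let $w_i$ be the probability, given $h$, of avoiding the first $i$ of their classes, so $w_0=1$. Let $\mu_i$ be the sum of $M_p$ over the middle primes dividing $n_i$. There is at least one such prime, so $\mu_i\ge q_{n_i}$.

By (4) and the inequality $1-q\ge e^{-q}-q^2$,
$$w_i\ge w_{i-1}(1-q_{n_i})-q_{n_i}\mu_i\ge w_{i-1}e^{-q_{n_i}}-2q_{n_i}\mu_i.$$
Since $\sum_iq_{n_i}\mu_i=\beta$, induction gives
$$\mathbb P_h(W)\ge e^{-G}-2\beta.\tag{5}$$

*Step 3: the small moduli.* Given $h$, the function $F$ is a nonnegative linear combination of indicators of events $x\equiv c\pmod m$, where $m$ is the middle part of a small modulus. Each such event depends on a set $P$ of at most $k$ middle primes. By Cauchy–Schwarz, $\sum_{p\in P}M_p\le\sqrt{k\beta}$. Applying (4) term by term gives
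$$\mathbb E_h[\mathbf 1_WF]\le f\big(\mathbb P_h(W)+\sqrt{k\beta}\big).$$
The tangent-line inequality $e^{-F}\ge e^{-f}(1+f-F)$ now yields
$$\mathbb E_h[\mathbf 1_We^{-F}]\ge e^{-f}\,\mathbb P_h(W)-fe^{-f}\sqrt{k\beta}\ge e^{-G-f}-2\beta-\sqrt{k\beta},$$
where the last step uses (5) and $fe^{-f}\le1$. Multiply by $\mathbf 1_V$ and average over $h$. By concavity of the square root,
$$R_{2y}(A)\ge R_y(A)-2\,\mathbb E\beta-\sqrt{k\,\mathbb E\beta}.\tag{6}$$

*Step 4: the second moment.* Because the moduli are distinct, each pair $(s,m)$ belongs to at most one medium modulus. Classes modulo $s$ and $s'$ meet in density at most $1/\operatorname{lcm}(s,s')$. Hence
$$\mathbb EM_p^2\le\Big(\sum_{m:\,p\mid m}\frac1m\Big)^2\sum_{s,s'}\frac1{\operatorname{lcm}(s,s')},$$
where $m$ ranges over all integers composed of middle primes, and $s,s'$ range over all $y$-smooth integers.

With $\rho$ ranging over primes, the first sum equals $p^{-1}\prod_{y<\rho\le2y}(1-1/\rho)^{-1}$. The second equals
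$$\prod_{\rho\le y}\sum_{j\ge0}\frac{2j+1}{\rho^j}=\prod_{\rho\le y}\frac{1+1/\rho}{(1-1/\rho)^2}\le\prod_{\rho\le y}(1-1/\rho)^{-3}.$$
Thus $\mathbb EM_p^2=O(y^{-2}\log^3y)$. There are $O(y/\log y)$ middle primes, so $\mathbb E\beta=O(y^{-1}\log^2y)$. Substituting this in (6) proves the lemma. ∎

## B Omitted Proofs from Section 4

**Proof of Lemma 4.2.** Replace each set $\{v_1,\dots,v_d\}$ by the sets
$$K_1=\{v_1,z_1\},\qquad K_i=\{z_{i-1},v_i,z_i\}\quad(2\le i\le d),\qquad K_{d+1}=\{z_d\},$$
where the variables $z_i$ are fresh. The new sets are distinct and have size at most three.

A signing of the new pattern induces a signing of the old one, in which $v_i$ takes its sign from $K_i$. Suppose an assignment satisfies the induced clause through $v_i$. We can then use $z_j$ to satisfy $K_j$ for $j<i$, and to satisfy $K_{j+1}$ for $j\ge i$. So if the old pattern is not refutable, neither is the new one.

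Conversely, extend an unsatisfiable signing of the old pattern by making $z_j$ positive in $K_j$ and negative in $K_{j+1}$. Every assignment falsifies some old clause. The corresponding clauses $K_1,\dots,K_d$ then force $z_1,\dots,z_d$ to be true, and $K_{d+1}$ fails. ∎

**Proof of Theorem 4.7.** It is strongly NP-hard to decide whether positive integers $b_1,\dots,b_{3q}\le B$ with sum $qB$ can be split into $q$ groups of sum $B$ [8]. Put $z=qB$, which we may assume is large, and put $P=z^{10}$.

By Ingham's theorem [12], the interval $[\xi,\xi+\xi^{2/3}]$ contains $(1+o(1))\xi^{2/3}/\log\xi$ primes. We can therefore find distinct primes $\rho_1,\dots,\rho_{3q}$, with $\rho_i$ in the interval for $\xi=P/b_i\ge z^9$. This takes time polynomial in $z$. Let $A=\{q\rho_i:1\le i\le3q\}$, and put $w_i=-\log(1-1/\rho_i)$. Then $Pw_i=b_i(1+O(z^{-3}))$, so
$$\sum_i|Pw_i-b_i|=O(z^{-2}).\tag{7}$$

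A choice of residues groups the indices $i$ according to their residues modulo $q$, and every grouping can arise. Let $W_j$ be the sum of $w_i$ over group $j$. Put $\overline W=\frac1q\sum_iw_i$ and $\delta_j=W_j-\overline W$. Since $\sum_j\delta_j=0$, the uncovered density is exactly
$$\frac1q\sum_je^{-W_j}=e^{-\overline W}(1+H),\qquad H=\frac1q\sum_j\big(e^{-\delta_j}-1+\delta_j\big).$$
Here $|\delta_j|\le1$, so each summand of $H$ lies in $[\delta_j^2/3,\delta_j^2]$.

If every group has sum $B$, then (7) gives $H=O(z^{-4}P^{-2})$. Otherwise some $|\delta_j|\ge1/(2P)$, and $H\ge1/(12zP^2)$. The factor $e^{-\overline W}\ge1/2$ does not depend on the residues and is easily computed. Hence an approximation of $1-u(A)$ with error $z^{-22}$ decides the instance. ∎

**Proof of Theorem 4.8.** An instance of 3-dimensional matching has three disjoint parts of size $N$ and a family of triples, each containing one element from every part. Petrank [16], strengthening Kann [15], showed that there are constants $\Delta$ and $\delta\in(0,1)$ with the following property. Among instances in which each element lies in at most $\Delta$ triples, it is NP-hard to distinguish those with a perfect matching from those with at most $(1-\delta)N$ disjoint triples.

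Put $\eta=10^{-3}$ and $\tau=\delta\eta^2/6$. Assign to the triples $T$ successive primes $p_T>\max(N,1/\tau)$. For each element $e$, put $m_e=\prod_{T\ni e}p_T$, and include $\lfloor(\frac13+\tau)m_e\rfloor$ copies of the modulus $Nm_e$. The resulting list has polynomial length in unary.

*Completeness.* Let $T_1,\dots,T_N$ be a perfect matching. Divide the residues modulo $p=p_{T_j}$ among the three elements of $T_j$, giving each at most $\lceil p/3\rceil\le(\frac13+\tau)p$ of them. The integers that are $j$ modulo $N$ and have a residue given to $e$ form at most $(\frac13+\tau)m_e$ classes modulo $Nm_e$. So the list is coverable.

*Soundness.* Suppose some residues leave density at most $\tau$ uncovered. Let $S_e$ be the union of the classes of $e$, and put $Z=\sum_e\mathbf 1_{S_e}$. Then
$$\sum_{j\bmod N}\mathbb P(S_e\mid x\equiv j\bmod N)=N\,\mathbb P(S_e)\le\tfrac13+\tau.\tag{8}$$
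It follows that $\mathbb EZ\le1+3\tau$, and hence
$$\mathbb P(Z\ne1)\le\mathbb E|Z-1|=\mathbb EZ-1+2\,\mathbb P(Z=0)\le5\tau.$$
Call $j$ *good* if $\mathbb P(Z\ne1\mid x\equiv j\bmod N)\le\eta^2$. By Markov's inequality, more than $(1-\delta)N$ residues are good.

Condition on $x\equiv j\pmod N$ for a good $j$. Now $S_e$ depends only on the coordinates at the primes $p_T$ with $T\ni e$. In particular, the events belonging to one part are mutually independent.

Order the elements of a part. Select the first element $e$ at which the union of the events so far has probability above $\eta$, or the last element if there is none. The union before $e$ has probability at most $\eta$. So does the union after $e$, because it is independent of the union through $e$ and their intersection implies $Z\ge2$.

Let $e_1,e_2,e_3$ be the elements selected from the three parts, and write $S_i=S_{e_i}$. The probabilities of these three events sum to at least $1-\eta^2-6\eta$. Each is at most $\frac13+\tau$ by (8), so each exceeds $0.3$.

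We claim that $\{e_1,e_2,e_3\}$ is a triple. Suppose it is not. For $i\ne i'$, let $\xi_{ii'}=\xi_{i'i}$ be the vector of coordinates at the primes $p_T$ with $e_i,e_{i'}\in T$. No triple contains all three elements, so these three vectors are independent.

Put $f_{ii'}=\mathbb P(S_i\mid\xi_{ii'})$. Given $\xi_{ii'}$, the events $S_i$ and $S_{i'}$ are independent, so
$$\mathbb E[f_{ii'}f_{i'i}]=\mathbb P(S_i\cap S_{i'})\le\eta^2.$$
For $i<i'$, let $O_{ii'}$ be the event $f_{ii'}>f_{i'i}$, and let $O_{i'i}$ be its complement. For every ordered pair we have $f_{ii'}\le f_{i'i}$ outside $O_{ii'}$. Therefore
$$\mathbb P(S_i\setminus O_{ii'})\le\mathbb E\sqrt{f_{ii'}f_{i'i}}\le\eta.$$
With $\{i,i',i''\}=\{1,2,3\}$, this gives
$$\mathbb P(S_i)\le\mathbb P(O_{ii'})\,\mathbb P(O_{ii''})+2\eta.$$
The three products on the right multiply to at most $(1/4)^3$, since the six events form three complementary pairs. So some $\mathbb P(S_i)\le\frac14+2\eta<0.3$, a contradiction.

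Every good $j$ thus yields a triple whose elements each have conditional probability above $0.3$. By (8), no element can do this for two values of $j$. We obtain more than $(1-\delta)N$ disjoint triples. ∎
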